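# Universality of large degrees in weighted recursive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recursive graphs in which each new vertex sends $m$ edges to older vertices, chosen proportionally to i.i.d. weights. For every bounded weight law, the whole sequence of counts of vertices of degree $K,K+1,\dots$ is within $Ce^{-cK}$ of independent Poisson variables in total variation, uniformly in the size of the graph. This proves a universality conjecture of Eslava, Lodewijks and Ortgiese, for every $m$. We also determine the asymptotic law of the maximum degree for every weight law with finite mean.

## 1. Introduction

Fix $m\ge1$. Let $W,W_1,W_2,\dots$ be i.i.d., strictly positive and integrable, and put $S_j=W_1+\dots+W_j$. Given the weights, vertex $j+1$ sends $m$ edges, each independently to vertex $i\le j$ with probability $W_i/S_j$. For $m=1$ this is the weighted recursive tree. The model is scale invariant, so **we normalise $\mathbb EW=m$**.

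In the graph on $n$ vertices, let $Z_i$ be the in-degree of $i$, and put
$$\Delta_n=\max_i Z_i,\qquad N_k=\#\{i:Z_i=k\},\qquad M_k=\#\{i:Z_i\ge k\}.$$
The limiting degree distribution [LO] has tail and mass function
$$q_k=\mathbb E\Big(\frac W{1+W}\Big)^k,\qquad p_k=q_k-q_{k+1}.$$
We use the formula for $q_k$ for real $k$ as well. For bounded $W$, put $w=\operatorname{ess\,sup}W$ and $\theta=1+1/w$. This is the $\theta$ of [ELO]. The law of $W/(1+W)$, tilted by its $k$-th power, concentrates at $1/\theta$ as $k\to\infty$. Hence
$$q_{k+y}/q_k\to\theta^{-y}\ \text{ locally uniformly in }y,\qquad p_k\sim(1-\theta^{-1})q_k,\qquad q_k=\theta^{-k}e^{o(k)}.\tag{1}$$

### Previous results

*Constant weights.* Following [DL, GS], Addario-Berry and Eslava [AE] proved a Poisson process limit for the largest degrees when $m=1$. They also proved a central limit theorem for $N_k$ when $k$ is within $o(\log n)$ of the maximum. Engel and Lodewijks [EL] recently obtained such results for uniform recursive DAGs, also with freezing. For $m=1$, Eslava [E] bounded the total variation distance of a single count $M_k$ from a Poisson law when $c'\log n<k<c\log n$ and $1<c'<c<2$. Janson [J] treated fixed $k$.

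*Bounded weights.* Lodewijks and Ortgiese [LO] proved $\Delta_n\sim\log_\theta n$. Eslava, Lodewijks and Ortgiese [ELO] extended the results of [AE], for $m=1$, to three families: laws with an atom at $w$, beta laws, and one gamma-type family. They assume $\mathbb P(W\le x)\le Cx^\rho$ near zero. For some other regular laws they found deterministic correction terms. They conjectured that the Poisson limit holds for all bounded laws [ELO, end of Section 4]. Lodewijks [L] added Gaussian limits for the labels in such families, and removed the condition near zero from the point process limit. He left $m>1$ as an open problem.

*Unbounded weights.* [LO] gives a limit law for regularly varying weights, and first- and second-order asymptotics for several Gumbel-type classes. It confirms to first order the heuristic that $\Delta_n$ behaves like the maximum of an i.i.d. sample.

### New results

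**Theorem 1.** Let $W$ be bounded. There are $C,c>0$, depending only on $m$ and the law of $W$, such that for all $n,K\ge1$,
$$d_{TV}\Big(\mathcal L\big((N_k)_{k\ge K}\big),\ \bigotimes_{k\ge K}\mathrm{Poi}(np_k)\Big)\le Ce^{-cK}.$$

Thus the approximation holds whenever $K\to\infty$, however slowly. This goes beyond the results above even for the random recursive tree.

The condition $K\to\infty$ cannot be dropped. For constant weights and fixed $K$, negative correlation gives $\operatorname{Var}M_K\le(1+o(1))nq_K(1-q_K)$, which is too small for a Poisson approximation.

**Theorem 2.** Let $W$ be bounded and define $b_n$ by $nq_{b_n}=1$. Let $\mathcal P$ be a Poisson process on $\mathbb R$ with intensity $\theta^{-x}\log\theta\,dx$.

(a) Along any subsequence with $b_n-\lfloor b_n\rfloor\to\varepsilon$,
$$\sum_{i\le n}\delta_{Z_i-\lfloor b_n\rfloor}\ \xrightarrow{d}\ \sum_{x\in\mathcal P}\delta_{\lfloor x+\varepsilon\rfloor}\qquad\text{on }\mathbb Z\cup\{\infty\}.$$

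(b) In (a), give vertex $i$ the mark $\big((1+W_i)\log(n/i)-Z_i\big)/\sqrt{Z_i}$. Then the marked process converges, and the limiting marks are independent standard normals.

(c) Fix $r$. If $k_1<\dots<k_r$ satisfy $k_1\to\infty$ and $np_{k_r}\to\infty$, then the variables $(N_{k_j}-np_{k_j})/\sqrt{np_{k_j}}$ converge jointly to independent standard normals.

(d) For every $\gamma<\theta/(\theta-1)$, uniformly in $1\le k\le\gamma\log n$,
$$\mathbb P(\Delta_n\ge k)\sim1-e^{-nq_k}.$$

Part (a) is the conjecture of [ELO]. Parts (a) and (b) give the extension to $m>1$ of the degree and label limits asked for in [L].

For example, suppose $\mathbb P(W\ge w(1-1/x))=f(x)x^{-\beta}$ with $f$ slowly varying. Apply Karamata's theorem to $\theta^kq_k=\mathbb Ee^{-kY}$, where $Y=\log((1+1/W)/\theta)$. This gives
$$b_n=\log_\theta n-\beta\log_\theta\big((1-\theta^{-1})\log_\theta n\big)+\log_\theta\big(\Gamma(1+\beta)f(\log n)\big)+o(1).$$
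For this class, [ELO] determined $\Delta_n$ only up to $o(\log\log n)$.

For general weights the mean has to be truncated. Put
$$\kappa_k=\frac m{\mathbb E[W\wedge k]}\ge1,\qquad q_k^*=\mathbb E\Big(\frac{\kappa_kW}{1+\kappa_kW}\Big)^k .$$
Let $U_i$ be i.i.d. uniform on $(0,1)$, independent of the weights, and put $t_i=\log\frac n{i-U_i}$.

**Theorem 3.** Assume only $\mathbb EW<\infty$. Let $K=K_n$ satisfy $\sup_n nq_K^*<\infty$. Given the weights and the $U_i$, let $\tilde Z_i\sim\mathrm{Poi}(\kappa_KW_it_i)$ be independent. The graph can be coupled with $(\tilde Z_i)$, using the same weights, so that
$$\sup_{k\ge K}\ \mathbb P\big(\{i:Z_i\ge k\}\ne\{i:\tilde Z_i\ge k\}\big)\to0.$$

The pairs $(W_i,\tilde Z_i)$ are independent. So Theorem 3 describes the labels and weights of the extreme vertices as well as their number.

**Theorem 4.** (a) For every $W$ with finite mean,
$$\sup_{k\ge1}\big|\mathbb P(\Delta_n<k)-e^{-nq^*_k}\big|\to0.$$

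(b) One may replace $q_k^*$ by $q_k$ if $\mathbb E(W-x)_+=o(1/\log x)$. In particular, one may do so if $\mathbb E[W\log^+W]<\infty$.

(c) The replacement fails for some $W$ with $\mathbb E(W-x)_+=O(1/\log x)$.

### Methods and quoted facts

We expose degrees backwards in time, in the spirit of the coalescent construction in [AE]. The mixed Poisson picture and its gamma duality appear in [ELO, L]. Poisson approximation through compensators goes back to Brown [B] and earlier work. Upgrading an $L^1$ coupling to total variation by a smoothness estimate follows Röllin and Ross [RR].

Besides textbook results, we use three facts.

* **(F1)** [DW, Theorem 1]. Let $X$ be a sum of independent Bernoulli variables with parameters at most $\rho<1$. Then $\mathbb P(X=l)\le(1-\rho)^{-1}\mathbb P(\mathrm{Poi}(\mathbb EX)=l)$ for all $l$.
* **(F2)** [MR, Corollary 1.6]. Let $X$ be a sum of $r$ independent Bernoulli variables with parameters in $[1/3,2/3]$. Then $d_{TV}(X,X+1)\le C/\sqrt r$.
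* **(F3)** [DR]. The occupancy numbers of independent, not necessarily identically distributed, balls are negatively associated.

Constants $C,c>0$ may change from line to line. "Whp" means with probability tending to one.

## 2. Backward exposure

Write $\mathbb P_W,\mathbb E_W$ for conditioning on all weights and all $U_i$. Put
$$T_i=m\sum_{j=i}^{n-1}\frac1{S_j},\qquad\lambda_i=W_iT_i,\qquad\rho_i=\frac{W_i}{S_i},\qquad\ell_i=\log\frac ni .$$
Under $\mathbb P_W$, $Z_i$ is a sum of independent Bernoulli variables with parameters at most $\rho_i$, and its mean is $\lambda_i$. A Bernoulli sum or Poisson variable $X$ with mean $\lambda$ satisfies
$$\mathbb P(X\ge k)\le\zeta^{-k}e^{(\zeta-1)\lambda}\qquad(\zeta\ge1).\tag2$$

**Lemma 5.** Let $R_i$ count the edges from $\{i+1,\dots,n\}$ to $\{1,\dots,i\}$. Let $\mathcal F_i$ be generated by the weights and $Z_{i+1},\dots,Z_n$. Then $R_i$ is $\mathcal F_i$-measurable, and $Z_i\sim\mathrm{Bin}(R_i,\rho_i)$ given $\mathcal F_i$. Under $\mathbb P_W$, $R_i$ is a sum of independent Bernoulli variables with mean $S_iT_i$.

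*Proof.* We have $R_i=m(n-i)-\sum_{l>i}Z_l$. An edge leaving $j+1>i$ ends in $\{1,\dots,i\}$ with probability $S_i/S_j$. Condition on which edges do so, and on the endpoints of the others. This determines $Z_{i+1},\dots,Z_n$. Each of the $R_i$ edges then ends at $i$ independently with probability $W_i/S_i$. ∎

Let $g_k(x)=\mathbb P(\mathrm{Poi}(x)\ge k)$. Let $\tau\sim\mathrm{Exp}(1)$ and $\Gamma_k\sim\mathrm{Gamma}(k,1)$ be independent. For $v>0$ and $u\in\mathbb R$,
$$\mathbb E\,g_k\big(v(\tau+u)_+\big)=\mathbb E\min(1,e^{u-\Gamma_k/v})\le e^u\Big(\frac v{1+v}\Big)^k,\quad\text{with equality if }u\le0.\tag3$$
Note also that the laws of $t_1,\dots,t_n$ sum to $n$ times the law of $\tau$.

## 3. Proof of Theorem 1

In this section $W$ is bounded. For $\eta\in(0,1)$ let
$$G_i=G_i(\eta)=\{\rho_i\le\eta\ \text{ and }\ S_j\ge(1-\eta)mj\text{ for all }j\ge i\}.$$
Hoeffding's inequality gives $\mathbb P(G_i^c)\le Ce^{-ci}$. On $G_i$ we have $T_i\le(1+\ell_i)/(1-\eta)$ and $\rho_i\le C/i$. Put
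$$\pi_{ik}=\mathbb P(Z_i\ge k\mid\mathcal F_i).$$

### 3.1 The compensator

**Lemma 6.** Fix $\zeta>1$ and $a>(\zeta-1)w$. If $\eta$ is small enough, then for all $i\le n$ and $k\ge1$:

(i) $\mathbb E_W\pi_{ik}^2\le C\zeta^{-2k}(n/i)^{2a}$ on $G_i$;

(ii) $\mathbb E\big[|\pi_{ik}-g_k(W_i\ell_i)|;G_i\big]\le C\zeta^{-k}(n/i)^ai^{-1/2}$.

*Proof.* Fix $a'\in((\zeta-1)w,a)$ and put $\Lambda=\rho_iR_i$. For small $\eta$, Lemma 5 gives on $G_i$
$$\mathbb E_We^{2(\zeta-1)\Lambda}\le\exp\Big(\lambda_i\,\frac{e^{2(\zeta-1)\rho_i}-1}{\rho_i}\Big)\le C(n/i)^{2a'}.\tag4$$
Together with (2), this proves (i).

The norm $\|\nu\|=\sum_{l\ge0}|\nu(l)|\zeta^l$ is submultiplicative under convolution. It satisfies
$$\|\mathrm{Ber}(\rho)\|\le\|\mathrm{Poi}(\rho)\|=e^{(\zeta-1)\rho},\qquad\|\mathrm{Ber}(\rho)-\mathrm{Poi}(\rho)\|\le C\rho^2,\qquad\big\|\tfrac d{dx}\mathrm{Poi}(x)\big\|\le Ce^{(\zeta-1)x}.$$
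Replace the $R_i$ Bernoulli variables by Poisson variables one at a time, and then change the Poisson mean. This yields
$$|\pi_{ik}-g_k(W_i\ell_i)|\le C\zeta^{-k}\big(\rho_i\Lambda+|\Lambda-W_i\ell_i|\big)e^{(\zeta-1)\max(\Lambda,W_i\ell_i)}.$$
We have $\mathbb E_W\Lambda=W_iT_i$ and $\operatorname{Var}_W\Lambda\le\rho_i\lambda_i$. On $G_i$,
$$|T_i-\ell_i|\le\frac1i+C\sum_{j\ge i}\frac{|S_j-mj|}{j^2},$$
and the right side has $L^2$ norm $O(i^{-1/2})$. So $(\rho_i\Lambda+|\Lambda-W_i\ell_i|)\mathbf 1_{G_i}$ has $L^2$ norm at most $C(1+\ell_i)i^{-1/2}$. Cauchy–Schwarz and (4) give (ii). ∎

**Lemma 7.** Fix $w'>w$. If $k\ge w'\log n$, then $\mathbb P(Z_i\ge k)\le Ce^{-ck}$ for all $i\le n$.

*Proof.* Put $j_0=\lceil\eta k\rceil$, and use $W_i/S_j\le1$ for $i\le j<j_0$. On $G_{j_0}$,
$$\lambda_i\le mj_0+\frac{w(1+\log n)}{1-\eta}\le(1-\eta)k,$$
provided $\eta$ is small and $k$ is large. Apply (2) with $\zeta$ close to $1$, and use $\mathbb P(G_{j_0}^c)\le Ce^{-ck}$. ∎

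Since $(1+\frac1{2w})^2>\theta$, we can fix $y,z,a$ with
$$\sqrt\theta<y<z<1+\frac1{2w},\qquad(z-1)w<a<\frac12 .$$
Put $\omega_k=\sqrt n\,z^{-k}+e^{-ck}$, with $c$ small. By (1), the first term is exponentially small in $k$ compared with the Poisson standard deviation $\sqrt{np_k}$.

**Lemma 8.** For all $n,k\ge1$,
$$\mathbb E\Big|\sum_i\pi_{ik}-nq_k\Big|+\Big(\mathbb E\sum_i\pi_{ik}^2\Big)^{1/2}\le C\omega_k .$$

*Proof.* Take $\eta$ from Lemma 6 with $\zeta=z$. Let
$$\beta=\sum_i\mathbb E[\pi_{ik};G_i^c]=\sum_i\mathbb P(Z_i\ge k,\,G_i^c).$$
Always $\beta\le C$. If $\sqrt nz^{-k}<1$, then $k>\log n/(2\log z)$, and $1/(2\log z)>w$. In that case Lemma 7 gives $\beta\le C\sum_i\min(e^{-ck},e^{-ci})\le Ce^{-c'k}$. So in both cases $\beta+\sqrt\beta\le C\omega_k$.

By (2), $g_k(W_i\ell_i)\le z^{-k}(n/i)^a$. Hence $\sum_i\mathbb E[g_k(W_i\ell_i);G_i^c]\le Cz^{-k}n^a$. Since $a<1/2$,
$$\sum_{i\le n}(n/i)^{2a}\le Cn,\qquad\sum_{i\le n}(n/i)^ai^{-1/2}\le C\sqrt n.$$
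Lemma 6 now bounds the second term of the claim. It also gives $\mathbb E\sum_i|\pi_{ik}-g_k(W_i\ell_i)|\le C\omega_k$.

The variables $g_k(W_i\ell_i)$ are independent, so their sum has variance at most $Cnz^{-2k}$. By (3),
$$nq_k=\int_0^n\mathbb E\,g_k\big(W\log(n/x)\big)\,dx.\tag5$$
The integrand is decreasing. So $\sum_i\mathbb Eg_k(W_i\ell_i)$ differs from $nq_k$ by at most $\int_0^1z^{-k}(n/x)^adx\le C\omega_k$. ∎

### 3.2 An $L^1$ coupling

**Lemma 9.** The graph can be coupled with independent $N_k'\sim\mathrm{Poi}(np_k)$ so that $\mathbb E|N_k-N_k'|\le C\omega_k$ for all $k\ge1$. Consequently $M_k'=\sum_{l\ge k}N'_l$ satisfies $\mathbb E|M_k-M_k'|\le C\omega_k$.

*Proof.* We first describe one step. Let $1=x_0\ge x_1\ge\cdots$ decrease to $0$. Let $\Pi$ be a unit Poisson process with first point $\tau$, and put $U=1-e^{-\tau}$. Then $U$ is uniform and $U\le\tau$. So $\Pi(x)\ge1$ implies $U\le x$, and for $0\le x\le1$,
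$$\mathbb E\big(\Pi(x)-\mathbf 1_{U\le x}\big)^2=(x+x^2)-2x+x=x^2.$$
Define $Z=\max\{k:U\le x_k\}$ and $\xi_k=\Pi(x_k)-\Pi(x_{k+1})$. Then $\mathbb P(Z\ge k)=x_k$, and the $\xi_k$ are independent Poisson variables. Moreover, $\xi_k-\mathbf 1_{Z=k}$ has mean $0$ and second moment at most $4x_k^2$.

Now sample the weights and independent unit Poisson processes $\Pi_k$, $k\ge1$. For $i=n,\dots,1$, do the following with $x_k=\pi_{ik}$:

* Let $\xi_{ik}$ be the increment of $\Pi_k$ over the next unused interval of length $x_k-x_{k+1}$.
* Using fresh randomness, sample $Z_i$ from its conditional law given $(\xi_{ik})_{k\ge1}$ in the one-step coupling.

By the Markov property, the $\xi_{ik}$ have the required independent Poisson laws given the earlier steps. So $(Z_i)$ has the correct law.

The total length used in $\Pi_k$ is $A_k=\sum_i(\pi_{ik}-\pi_{i,k+1})$. Orthogonality of martingale differences gives
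$$\mathbb E\big(N_k-\Pi_k(A_k)\big)^2\le4\,\mathbb E\sum_i\pi_{ik}^2 .$$
Enlarge the filtration of $\Pi_k$ at time $0$ by all the other randomness. By induction over the steps, $A_k$ is a bounded stopping time. Optional stopping at $A_k\wedge np_k$ and $A_k\vee np_k$ gives
$$\mathbb E|\Pi_k(A_k)-\Pi_k(np_k)|=\mathbb E|A_k-np_k|.$$
Take $N_k'=\Pi_k(np_k)$ and apply Lemma 8. The last claim follows from $\sum_{l\ge k}\omega_l\le C\omega_k$. ∎

### 3.3 Smoothness

Let $\mathbf M=(M_k)_{k\ge K}$ and $\mathbf M'=(M_k')_{k\ge K}$. Let $e_k$ be the $k$-th coordinate vector.

**Lemma 10.** There is $K_0$ such that for $k\ge K\ge K_0$ and integers $0\le u<\sqrt n\,y^{-k}$,
$$d_{TV}(\mathbf M,\mathbf M+ue_k)+d_{TV}(\mathbf M',\mathbf M'+ue_k)\le Ce^{-ck}.$$

*Proof.* We may assume $u\ge1$, so that $n>y^{2k}$. Put $\nu=np_{k-1}$. By (1),
$$1/\sqrt\nu\le u/\sqrt\nu\le Ce^{-ck}.\tag6$$
For $\mathbf M'$, the shift adds $u$ to $N_k'$ and, if $k>K$, subtracts $u$ from $N_{k-1}'$. The bound follows from (6) and $d_{TV}(\mathrm{Poi}(\lambda),\mathrm{Poi}(\lambda)+1)\le\lambda^{-1/2}$.

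For $\mathbf M$, put $h=\lfloor n/2\rfloor$ and $r=\lfloor\nu/8\rfloor$. Call a vertex *heavy* if its weight is at least $w/2$. We claim that, with probability at least $1-Ce^{-ck}$, the graph at time $h$ has

(A) at least $c_0n$ heavy vertices, where $c_0=\mathbb P(W\ge w/2)/4$;

(B) at least $r$ heavy vertices of degree $k-1$.

Hoeffding's inequality gives (A). By Lemma 9 at time $h$, the number of vertices of degree $k-1$ is within $C\sqrt\nu$ in $L^1$ of $hp_{k-1}\ge\nu/3$. So it is at least $\nu/4$, except with probability $C/\sqrt\nu$.

To count those that are not heavy, apply (2) on $G_i(1/5)$ with $\zeta=1+\frac3{2w}>\theta$. Their expected number is at most
$$\sum_{i\le h}\Big(\mathbb P(G_i^c)+C\zeta^{-k}(n/i)^{15/16}\Big)\le C+Cn\zeta^{-k}\le Ce^{-ck}\nu .$$
Markov's inequality gives (B).

Condition on all weights and on a graph at time $h$ satisfying (A) and (B). At most $mn/(K-1)$ vertices have degree at least $K-1$. So if $K_0$ is large, at least $r$ heavy vertices have degree at most $K-2$. Form $r$ disjoint pairs of heavy vertices, the first member of degree $k-1$ and the second of degree at most $K-2$.

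Call a pair *active* if it receives exactly one of the remaining $m(n-h)$ edges. By (A), each of these edges hits a given pair with probability in $[1/n,C/n]$. So each pair is active with probability at least $c$.

Resampling one edge changes the number of active pairs by at most $2$, and changes it with probability at most $Cr/n$. By the Efron–Stein inequality, this number has variance at most $Cr$. Hence at least $cr$ pairs are active, except with probability $C/r$.

Now reveal everything except which member of each active pair receives its edge. These choices are independent, with probabilities in $[1/3,2/3]$. The first member ends with degree $k$ or $k-1$, according to the choice. The second ends with degree below $K$ in either case.

So conditionally $\mathbf M$ equals a constant vector plus $Xe_k$, where $X$ is the Bernoulli sum counting the first members chosen. By (F2),
$$d_{TV}(\mathbf M,\mathbf M+ue_k)\le Ce^{-ck}+C/r+Cu/\sqrt r .$$
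Now use (6). ∎

*Proof of Theorem 1.* We may assume $K\ge K_0$. Put $B_k=\lceil\sqrt ny^{-k}\rceil$. Let $\mathbf u=(u_k)_{k\ge K}$ be independent of everything else, with independent coordinates $u_k$ uniform on $\{0,\dots,B_k-1\}$. Only finitely many $B_k$ exceed $1$.

By Lemma 10 and the triangle inequality, adding $\mathbf u$ changes the laws of $\mathbf M$ and $\mathbf M'$ by at most $Ce^{-cK}$ in total variation. Since $d_{TV}(u_k,u_k+j)\le|j|/B_k$, Lemma 9 gives
$$d_{TV}(\mathbf M+\mathbf u,\mathbf M'+\mathbf u)\le\sum_{k\ge K}\frac{\mathbb E|M_k-M_k'|}{B_k}\le C\sum_{k\ge K}\big((y/z)^k+e^{-ck}\big)\le Ce^{-c'K}.$$
Finally, $N_k=M_k-M_{k+1}$. ∎

## 4. Proof of Theorem 3

The hypothesis forces $K\to\infty$, so $\kappa:=\kappa_K\to1$. Write
$$q=q_K^*,\qquad V=\kappa W,\qquad V_i=\kappa W_i,\qquad s=\max\big(1,\log(n/K)\big),\qquad L=K/s .$$
Then $\log(n/L)\le2s$. By Markov's inequality,
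$$\mathbb P(W>x)\le q(1+1/x)^K\le Ce^{K/x}/n .\tag7$$

**The coupling.** Condition on the weights and the $U_i$. For $i=n,\dots,1$, sample $(Z_i,Y_i)$ from a maximal coupling of $\mathrm{Bin}(R_i,\rho_i)$ and $\mathrm{Poi}(\lambda_i)$. By Lemma 5, $(Z_i)$ has the correct law. Under $\mathbb P_W$ the $Y_i$ are independent, and $Y_i$ is independent of $R_i$.

We can therefore enlarge the space so that $Y_i=P_i(\lambda_i)$, where the $P_i$ are i.i.d. unit Poisson processes independent of the weights and the $U_i$. Put $\tilde Z_i=P_i(V_it_i)$.

Passing to subsequences, we may assume that $s$ is bounded or that $s\to\infty$. In the second case, (7) gives
$$\mathbb P(W>2L)\le Ce^{-s/2}/K.\tag8$$

**Lemma 11.** If $s\to\infty$, $J\ge L$ and $J\to\infty$, then $\max_{J\le i\le n}|T_i/\kappa-t_i|\to0$ in probability.

*Proof.* Put $\mu=\mathbb E[W\wedge K]$, so that $T_i/\kappa=\sum_{j=i}^{n-1}\mu/S_j$. Also $t_i=\sum_{j=i}^{n-1}1/j+O(1/J)$. Since $\inf_jS_j/j>0$ almost surely, it suffices to show that
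$$\sum_{J\le j\le n}|S_j-\mu j|/j^2\to0\quad\text{in probability.}$$
Write $W=W'+W''+W'''$, with $W'=W\wedge2L$ and $W'''=(W-K)_+$. Then $\mu=\mathbb EW'+\mathbb EW''$. We bound the three contributions separately.

The centred sums of $W'$ contribute at most $C(\mathbb E[(W\wedge2J)^2]/J)^{1/2}$ in expectation. This tends to $0$ by dominated convergence.

By (8), $\mathbb EW''\le K\,\mathbb P(W>2L)\le Ce^{-s/2}$. So the centred sums of $W''$ contribute at most $Cse^{-s/2}$ in expectation.

The sums of $W'''$ contribute at most
$$2\,\#\{l\le n:W_l>K\}\cdot\sup_l\frac{W_l}{l\vee J}.$$
The count has bounded mean by (7). The supremum tends to $0$ almost surely, because $W_l=o(l)$ almost surely. ∎

**Lemma 12.** For each fixed $A$, whp no vertex $i\le A(L+s)$ has $Z_i\ge K$ or $\tilde Z_i\ge K$.

*Proof.* First let $W$ be bounded. Then $\kappa=1$ eventually. By (1) and $1/\log\theta>w$, eventually $K\ge w'\log n$ for some $w'>w$. Lemma 7 gives $\mathbb P(Z_i\ge K)\le Ce^{-cK}$.

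Since $t_i\le\log n-\log(1-U_i)$, we have $wt_i\le(1-c)K$ except with probability $e^{-c'K}$. So (2) gives the same bound for $\tilde Z_i$. As $L+s\le CK$, a union bound finishes this case.

Now let $W$ be unbounded. Applying (7) with arbitrarily large fixed $x$ shows that $K/\log n\to\infty$. Hence $L\to\infty$. It suffices to treat the following two ranges for every $A$.

*The range $i\le AL$.* There is an almost surely finite $C_*$, not depending on $n$, with
$$T_i+t_i\le C_*(1+\ell_i)\le3C_*s\big(1+\log^+(L/i)\big).$$
Since $W_i=o(i)$, we have $\max_{i\le AL}W_i(1+\log^+(L/i))=o(L)$ almost surely. So the conditional means of $Z_i$ and $\tilde Z_i$ are $o(K)$, uniformly in this range. By (2), each exceedance eventually has conditional probability at most $e^{-K}$. There are at most $AK$ such vertices.

*The range $L\le i\le As$.* This range is eventually empty unless $s\to\infty$. By Lemma 11, whp both conditional means are at most $V_i(\ell_i+1)$ throughout the range. On that event, (2) with $\zeta=1+1/(2V_i)$ bounds each conditional probability by $\sqrt{en/i}\,\big(V_i/(V_i+\frac12)\big)^K$. Observe that
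$$\Big(\frac V{V+1/2}\Big)^2=\frac V{1+V}\Big(1-\frac1{(2V+1)^2}\Big).$$
By Cauchy–Schwarz, the expected sum of these bounds is at most
$$C\sqrt{ns}\ \mathbb E\Big(\frac V{V+1/2}\Big)^K\le C\sqrt{nq}\,\Big(s\,\mathbb Ee^{-K/(2V+1)^2}\Big)^{1/2}.$$
On $\{W\le2L\}$ we have $K/(2V+1)^2\ge cs/(1+W)$. Since $se^{-cs/(1+W)}\le C(1+W)$, dominated convergence gives $s\,\mathbb Ee^{-cs/(1+W)}\to0$. Also $s\,\mathbb P(W>2L)\to0$ by (8). So the bound tends to $0$. ∎

If $s$ is bounded, then $L\ge cn$, and Lemma 12 already proves the theorem. So let $s\to\infty$. Choose $J$ with $J/(L+s)\to\infty$ so slowly that the conclusion of Lemma 12 holds for all $i\le J$.

For $i>J$ we have $t_i\le2s+1$. By Lemma 11 and the strong law, there is a deterministic $\eta=\eta_n\to0$ such that the following event holds whp:
$$G=\big\{\rho_i\le\eta,\ \ S_i\ge i/2,\ \ 1+V_i+t_i\le\eta i,\ \ |T_i/\kappa-t_i|\le\eta\ \text{ for all }J<i\le n\big\}.$$

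**Step 1: comparing $Y$ with $\tilde Z$.** On $G$, for $i>J$, both $Y_i$ and $\tilde Z_i$ lie between $P_i(V_i(t_i-\eta)_+)$ and $P_i(V_i(t_i+\eta))$. By (3), for every $k\ge K$,
$$\mathbb P\big(G,\ \exists\, i>J:\mathbf 1_{Y_i\ge k}\ne\mathbf 1_{\tilde Z_i\ge k}\big)\le(e^\eta-e^{-\eta})nq\to0.$$
In the same way,
$$\mathbb E\big[\#\{i>J:Y_i\ge K\};G\big]\le e^\eta nq\le C.\tag9$$

**Step 2: comparing $Z$ with $Y$.** Put
$$\epsilon_Y=\mathbb E\big[\#\{i>J:Y_i\ge K,\ Z_i\ne Y_i\};G\big],$$
and define $\epsilon_Z$ in the same way with $Z_i\ge K$ in place of $Y_i\ge K$. By (F1) and (9),
$$\epsilon_Z-\epsilon_Y=\mathbb E\Big[\sum_{i>J}\big(\mathbb P_W(Z_i\ge K)-\mathbb P_W(Y_i\ge K)\big);G\Big]\le C\eta .$$
So it remains to prove $\epsilon_Y\to0$.

Put $x_i=S_iT_i$, so that $\lambda_i=\rho_ix_i$. The maximal coupling and Poisson thinning give
$$\mathbb P_W(Z_i\ne Y_i\mid Y_i=l,\,R_i=r)=\Big(1-\frac{\mathrm{Bin}(r,\rho_i)\{l\}}{\mathrm{Poi}(\lambda_i)\{l\}}\Big)_+=\Big(1-\frac{\mathrm{Poi}((1-\rho_i)x_i)\{r-l\}}{\mathrm{Poi}(x_i)\{r\}}\Big)_+ .$$
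Call $i$ *regular* if $1+|Y_i-\lambda_i|\le\eta^{1/4}\sqrt{x_i}$. For regular $i>J$ on $G$ we have $x_i\to\infty$, $\rho_i\to0$ and $l-\lambda_i=o(\sqrt{x_i})$, all uniformly. By the Poisson local limit theorem, the last ratio then tends to $1$ uniformly for $r=x_i+O(\sqrt{x_i})$.

Under $\mathbb P_W$, $R_i$ is independent of $Y_i$, has mean $x_i$, and has variance at most $x_i$. Hence $\mathbb P_W(Z_i\ne Y_i\mid Y_i)=o(1)$ uniformly for such $i$. By (9), regular vertices contribute $o(1)$ to $\epsilon_Y$.

For an irregular vertex $i>J$, drop the index from $V_i$ and $P_i$, and put
$$\tau=t_i+\eta,\qquad D=P(V\tau),\qquad H=1+\sup_{u\le V\tau}|P(u)-u|.$$
On $G$ we have $\lambda_i\le V\tau$, $x_i\ge i(\tau-2\eta)/2$ and $i\ge(1+V+\tau)/(2\eta)$. So an irregular vertex with $Y_i\ge K$ satisfies $D\ge K$ and
$$H^2>\tfrac14\eta^{-1/2}(1+V+\tau)(\tau-2\eta).\tag{10}$$
The laws of the $t_i+\eta$ sum to at most $e^\eta n$ times $\mathrm{Exp}(1)$. So irregular vertices contribute at most $e^\eta nq\,Q(\text{(10) holds})$. Here $Q$ is the law of independent $V$, $P$ and $\tau\sim\mathrm{Exp}(1)$, conditioned on $D\ge K$. Under $Q$:

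* Given $(V,D)$, the variable $(1+V)\tau$ is $\mathrm{Gamma}(D+1,1)$.
* Given $(V,\tau,D)$, the points of $P$ in $[0,V\tau]$ are $D$ independent uniform points.
* $\tau$ stochastically dominates $\mathrm{Exp}(1)$, because $\mathbb P(D\ge K\mid\tau)$ is increasing in $\tau$.

Write $O_Q$ for bounds in $Q$-probability, uniform in $n$. The first property gives $(1+V)\tau=D+O_Q(\sqrt D)$. Since $D\ge K\to\infty$, it also gives $D=O_Q((1+V)\tau)$. The second property and the Dvoretzky–Kiefer–Wolfowitz inequality give
$$H\le|D-V\tau|+O_Q(\sqrt D)\le\tau+O_Q(\sqrt D).$$
Therefore $H^2=O_Q(\tau(1+V+\tau))$. The third property gives $Q(\tau\le4\eta)\to0$. So (10) has $Q$-probability $o(1)$, and $\epsilon_Y\to0$.

Steps 1 and 2, together with the choice of $J$, prove Theorem 3. ∎

## 5. Proof of Theorem 4

**(a)** Suppose first that $nq_K^*$ is bounded. The events $\{\tilde Z_i\ge K\}$ are independent, and by (3) their probabilities sum to $nq_K^*$. The largest probability belongs to $i=1$, and it tends to $0$ by Lemma 12. Le Cam's inequality and Theorem 3 give
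$$d_{TV}\big(M_K,\mathrm{Poi}(nq_K^*)\big)\to0.$$

By passing to subsequences, it remains to treat $k=k_n$ with $nq_k^*\to\infty$. Put $X_\kappa=\kappa W/(1+\kappa W)$. Since $\kappa_{k+1}/\kappa_k\ge k/(k+1)$,
$$q^*_{k+1}\ge\mathbb EX_{\kappa_{k+1}}\cdot\mathbb EX_{\kappa_{k+1}}^k\ge q_1e^{-1}q_k^*.$$
Also $q^*_k\to0$ as $k\to\infty$. So for each fixed $B$ and large $n$ there is $K\ge k$ with $cB\le nq_K^*\le B$. Hence $\limsup\mathbb P(\Delta_n<k)\le e^{-cB}$. Let $B\to\infty$.

**(b)** It suffices to prove $q_k\sim q_k^*$. Bernoulli's inequality gives $X_1\ge X_\kappa^{\kappa}$ for $\kappa\ge1$. So by Jensen's inequality,
$$q_k^*\ge q_k\ge(q_k^*)^{\kappa_k}.$$
Put $\psi(x)=\mathbb E(W-x)_+$, so that $\kappa_k-1\sim\psi(k)/m$. As in (7), $\mathbb P(W>k)\le eq_k^*$. With $x=(q_k^*)^{-1/2}$ we get
$$\psi(k)\le\psi(x)+x\,\mathbb P(W>k)\le\psi(x)+e/x=o(1/\log x).$$
Thus $(\kappa_k-1)\log q_k^*\to0$, as required.

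**(c)** Take $x_1$ large and $x_{j+1}=\exp(x_j^2)$. Let $\mathbb P(W=x_j)=1/(x_j\log x_j)$. Put the remaining mass at a point of $(0,x_1)$, chosen so that $\mathbb EW=m$. Then $\psi(x)\le C/\log x$.

Take $k=\lfloor x_j^3/2\rfloor$. The atom $x_j$ contributes at least $x_{j+1}^{-1/2}/(x_j\log x_j)$ to $q_k$, while $\mathbb P(W>x_j)\le1/x_{j+1}$. So $q_k\sim\mathbb E[X_1^k;W\le x_j]$.

Moreover $\psi(k)\ge1/(2x_j^2)$. So on $\{W\le x_j\}$,
$$\frac{X_{\kappa_k}}{X_1}=1+\frac{\kappa_k-1}{1+\kappa_kW}\ge1+\frac ck.$$
Hence $q_k^*\ge(1+c')q_k$ for large $j$. With $n=\lfloor1/q_k\rfloor$, part (a) gives $\limsup\mathbb P(\Delta_n<k)\le e^{-1-c'}$, whereas $e^{-nq_k}\to e^{-1}$. ∎

## 6. Proof of Theorem 2

**(a), (c)** By (1), $nq_{\lfloor b_n\rfloor+j}\to\theta^{-j+\varepsilon}$ for each $j\in\mathbb Z$. This is the mean number of limit points in $[j,\infty]$. So (a) follows from Theorem 1 with $K=\lfloor b_n\rfloor+j$. Part (c) follows from Theorem 1 with $K=k_1$ and the central limit theorem for Poisson variables.

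**(b)** Take $K=\lfloor b_n\rfloor+j$, so that $\kappa_K=1$ eventually. In both models, the maximum degree exceeds $K$ by a tight amount. Theorem 3 therefore shows that whp both models have the same vertices of degree at least $K$, with the same degrees.

By Le Cam's inequality, as in Section 5, the points $(t_i,W_i,\tilde Z_i)$ with $\tilde Z_i\ge K$ are within $o(1)$ of a Poisson process in total variation. Its intensity is $n$ times the law of $(\tau,W,D)$ restricted to $\{D\ge K\}$, where $\tau\sim\mathrm{Exp}(1)$ is independent of $W$ and $D\sim\mathrm{Poi}(W\tau)$.

Given $(W,D)$, the variable $(1+W)\tau$ is $\mathrm{Gamma}(D+1,1)$. So $((1+W)\tau-D)/\sqrt D$ is asymptotically standard normal, uniformly in $(W,D)$. Finally, $|t_i-\ell_i|\le\log2$ for $i\ge2$, and vertex $1$ is excluded by Lemma 12.

**(d)** Fix a small $\delta>0$. For $\frac12\log_\theta n\le k\le(1+\delta)\log_\theta n$, the error in Theorem 1 is $O(n^{-c})$, while $1-e^{-nq_k}\ge n^{-\delta-o(1)}$. This proves the claim in that range. For smaller $k$, both sides tend to $1$ by monotonicity.

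Now let $(1+\delta)\log_\theta n<k\le\gamma\log n$. Here $q_k=\theta^{-k}n^{o(1)}$, and we must show $\mathbb P(\Delta_n\ge k)\sim nq_k$.

*Early vertices.* For any $\eta\in(0,1)$ and all $i$,
$$\lambda_i\le\frac{w(1+\log n)}{1-\eta}+mX,\qquad X=\sum_{j\ge1}\min(1,w/S_j)\,\mathbf 1_{S_j<(1-\eta)mj}.$$
Let $A,x$ be positive integers. If $G_{Ax}$ holds and $S_x\ge Aw$, then $X\le2x$. So for every $v>0$,
$$\mathbb P(X>2x)\le Ce^{-cAx}+e^{vAw}(\mathbb Ee^{-vW})^x.$$
Both $A$ and $v$ can be taken arbitrarily large, and $W>0$. Hence $X$ has all exponential moments. Since $\eta$ is arbitrary, $\max_i\mathbb Ee^{u\lambda_i}\le n^{uw+o(1)}$ for each fixed $u>0$.

As $\gamma<\theta/(\theta-1)=\theta w$, there is $\zeta\in(1,\theta)$ with $\gamma\log(\theta/\zeta)<(\theta-\zeta)w$. By (2),
$$\mathbb P(Z_i\ge k)\le\zeta^{-k}n^{(\zeta-1)w+o(1)}\le n^{1-c}\theta^{-k}.$$
So for a small fixed $\beta>0$, the vertices $i\le n^\beta$ contribute $o(nq_k)$. By (2) with the same $\zeta$, the part of (5) over $[0,n^\beta+1]$ is also $o(nq_k)$.

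*Late vertices.* Put $\sigma=\sum_{i>n^\beta}\mathbb P_W(Z_i\ge k)$. Apply Lemma 6 with $\zeta=\theta$ and $a=1+\alpha$, where $0<\alpha<\min(\delta,\beta/2)$. The event $\bigcap_{i>n^\beta}G_i$ fails with probability smaller than any power of $n$. By Lemma 6(ii) and (5),
$$\mathbb E\sigma=(1+o(1))nq_k+O(\theta^{-k}n^{1+\alpha-\beta/2})\sim nq_k .$$
By Lemma 6(i), $\sigma\le C\theta^{-k}n^{1+\alpha}=o(1)$ on that event. By (F3) and Bonferroni's inequalities,
$$\sigma-\sigma^2/2\le\mathbb P_W\Big(\max_{i>n^\beta}Z_i\ge k\Big)\le\sigma.$$
Taking expectations proves (d). ∎

## References

[AE] L. Addario-Berry, L. Eslava, High degrees in random recursive trees, *Random Structures Algorithms* 52 (2018), 560–575.

[B] T. C. Brown, Some Poisson approximations using compensators, *Ann. Probab.* 11 (1983), 726–744.

[DL] L. Devroye, J. Lu, The strong convergence of maximal degrees in uniform random recursive trees and dags, *Random Structures Algorithms* 7 (1995), 1–14.

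[DR] D. Dubhashi, D. Ranjan, Balls and bins: a study in negative dependence, *Random Structures Algorithms* 13 (1998), 99–124.

[DW] L. Dümbgen, J. A. Wellner, The density ratio of Poisson binomial versus Poisson distributions, *Statist. Probab. Lett.* 165 (2020); arXiv:1910.03444.

[E] L. Eslava, A non-increasing tree growth process for recursive trees and applications, *Combin. Probab. Comput.* 30 (2021); arXiv:1701.01656.

[EL] R. Engel, B. Lodewijks, High-degree vertices in uniform recursive directed acyclic graphs with freezing, arXiv:2606.09386 (2026).

[ELO] L. Eslava, B. Lodewijks, M. Ortgiese, Fine asymptotics for the maximum degree in weighted recursive trees with bounded random weights, *Stochastic Process. Appl.* 158 (2023), 505–569.

[GS] W. Goh, E. Schmutz, Limit distribution for the maximum degree of a random recursive tree, *J. Comput. Appl. Math.* 142 (2002), 61–82.

[J] S. Janson, Asymptotic degree distribution in random recursive trees, *Random Structures Algorithms* 26 (2005), 69–83.

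[L] B. Lodewijks, The location of high-degree vertices in weighted recursive graphs with bounded random weights, *Adv. Appl. Probab.* 56 (2024), 868–926.

[LO] B. Lodewijks, M. Ortgiese, The maximal degree in random recursive graphs with random weights, arXiv:2007.05438.

[MR] L. Mattner, B. Roos, A shorter proof of Kanter's Bessel function concentration bound, *Probab. Theory Related Fields* 139 (2007), 191–205.

[RR] A. Röllin, N. Ross, Local limit theorems via Landau–Kolmogorov inequalities, *Bernoulli* 21 (2015), 851–880.
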